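\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ra}{\rightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Exponential Syzygy Bounds via Comparison with Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Buchsbaum-Eisenbud-Horrocks conjecture predicts binomial lower bounds for the ranks of the syzygies of an ideal of height $n$, while the Syzygy Theorem gives linear ones. We prove superlinear bounds for every ideal generated by forms of one degree. If there are at most $n^4$ generators, we show that the ranks grow exponentially over an initial range. For an ideal with $n+c$ generators in any Noetherian local ring we prove the conjectured inequality $\beta_i\geq\binom ni$ when $(2c+1)i\leq n+2c$. When $c=o(n)$ we prove it up to a subexponential factor for all $i<n$. The full conjecture remains open.
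\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Noetherian local ring or a standard graded polynomial ring over a field, and let $I$ be a proper ideal of height $n\geq1$, homogeneous in the second case. Our goal is to bound the minimal free resolution $F$ of $R/I$ from below, one term at a time, by comparing it with resolutions of complete intersections. We write $\beta_i(R/I)=\rank F_i$ and denote the image of $F_k\ra F_{k-1}$ by $\Syz_k(R/I)$. When $F$ is finite,
$$\beta_i(R/I)=\rank\Syz_i(R/I)+\rank\Syz_{i+1}(R/I)\qquad(i\geq1).$$

The Syzygy Theorem of Evans and Griffith \cite{EG1} says that a non-free $k^{th}$ syzygy of finite projective dimension has rank at least $k$. Griffith and Seceleanu \cite{GS} proved cases of it in mixed characteristic and gave conditions under which $k$ can be replaced by $2k-1$. The theorem now holds in all characteristics as a consequence of the work of Andr\'e \cite{An}. Once the height is taken into account, much larger ranks are expected. We state the conjecture, due to Buchsbaum and Eisenbud \cite{BE} and to Horrocks \cite{Ha}, for cyclic modules.

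\begin{conj}\label{BEH}
If $R/I$ has finite projective dimension, then
$$\rank\Syz_{i+1}(R/I)\geq\binom{n-1}{i}\quad\mbox{and}\quad\beta_i(R/I)\geq\binom ni.$$
\end{conj}

The conjecture is known for multigraded modules \cite{EG2}, \cite{Sa}, for modules killed by the square of the maximal ideal \cite{Ch}, and for graded modules of small regularity \cite{Er}. Partial results for almost complete intersections appear in \cite{Du}, and for Gorenstein ideals of heights five and six in \cite{BHW}. Walker \cite{W} and VandeBogert and Walker \cite{VW} proved the bound $2^n$ for the sum of the Betti numbers over large classes of rings. That bound does not say which Betti numbers are large, and the general bounds for an individual Betti number have remained linear. See \cite{BG} for a survey.

Our first theorem goes past linear bounds for ideals generated in a single degree. It is uniform in that degree, in the field and in the number of variables. It makes no assumption on the regularity or depth of $R/I$, or on the shape of its resolution. Logarithms are natural, and we set
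$$g(u)=u\,e^{u+1}.$$

\begin{thm}\label{graded}
Let $I$ be an ideal of height $n$ in a polynomial ring, generated by $N$ forms of the same degree. Put $r_{i+1}=\rank\Syz_{i+1}(R/I)$, so that $\beta_i(R/I)\geq r_{i+1}$.
\begin{enumerate}
\item Whatever $N$ is, for $1\leq i<\log n$ one has
$$r_{i+1}\geq\frac{n\,(\log n-i)^i}{e^i\,(i-1)!\,\log n}.$$
\item Fix $a>1$, $0<\gamma<1$ and $1<b<g\bigl(\frac{1-\gamma}{a-1}\bigr)$. If $n$ is large in terms of $a,\gamma,b$ and $N\leq n^a$, then $r_{i+1}\geq b^i$ for $1\leq i\leq n^\gamma$.
\item For every $C\geq1$ there is $\varepsilon>0$ such that if $N\leq Cn$, then $r_{i+1}\geq(n/i)^{\varepsilon i}$ for $1\leq i\leq\varepsilon n$.
\end{enumerate}
\end{thm}

By (1), $r_{i+1}$ is at least of order $n(\log n)^{i-1}$ for each fixed $i$. To our knowledge no superlinear bound independent of the degree was known for this class, even for $\beta_2$. For large $n$, part (2) gives $r_{i+1}\geq2^i$ when $N\leq n^2$ and $i\leq\sqrt n$. It gives $r_{i+1}\geq(1.1)^i$ when $N\leq n^4$ and $i\leq n^{1/10}$. Part (3) gives a fixed positive power of the conjectured bound, and hence ranks that are exponential in $n$.

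Our second theorem needs neither a grading nor finite projective dimension.

\begin{thm}\label{local}
Let $I$ be an ideal of height $n$ in a Noetherian local ring $R$, generated by $n+c$ elements.
\begin{enumerate}
\item If $(2c+1)i\leq n+2c$, then $\beta_i(R/I)\geq\binom ni$. Moreover $\beta_2(R/I)\geq\binom n2$ as soon as $3c+3\leq2n$.
\item If $R$ contains a field and $1\leq i\leq n$, then, with $0^0=1$,
$$\beta_i(R/I)\geq\binom ni\frac{i^i\,c^c}{(i+c)^{i+c}}.$$
For arbitrary $R$ and $1\leq i<n$, the same holds with $(n-1,c+1)$ in place of $(n,c)$.
\end{enumerate}
\end{thm}

Thus, for any fixed $i$ and $c$, the Betti number bound of Conjecture \ref{BEH} holds in all large heights. For $c=o(n)$ and $i<n$ it holds up to a factor $e^{o(n)}$. We do not prove the conjecture in general, and we treat only cyclic modules.

The sections are arranged as follows. In section two we reduce Theorem \ref{graded} to a problem about pure diagrams, and Theorem \ref{local}(2) to prime characteristic. In section three we show that trapping a Hilbert series between those of two complete intersections forces large ranks, which proves Theorem \ref{graded}. In section four we show that the kernel of the map from the exterior algebra to the Tor algebra is nilpotent, and deduce Theorem \ref{local}(1). Section five proves Theorem \ref{local}(2) using the Frobenius map. The last section discusses the limits of these methods.

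\section{Reductions}

\subsection{Reduction to pure diagrams}

Let $d=(0=d_0<d_1<\dots<d_t)$ be real numbers. Set $\pi_0(d)=1$ and
$$\pi_s(d)=\prod_{l\neq0,s}\frac{d_l}{|d_l-d_s|}\quad(1\leq s\leq t),\qquad
\Phi_d(y)=\prod_{l=1}^t\frac{d_l}{d_l+y}.$$
When the $d_s$ are integers, the pure diagram of type $d$ has the entry $\pi_s(d)$ in homological degree $s$ and internal degree $d_s$, and zeros elsewhere. We recall the following result. The idea of applying it to Conjecture \ref{BEH} is due to Erman \cite{Er}.

\begin{thm}[Eisenbud-Schreyer \cite{ES}, Boij-S\"oderberg \cite{BS}]\label{BS}
The Betti table of a finitely generated graded module over a polynomial ring, generated in degree zero, is a finite linear combination of pure diagrams with positive coefficients.
\end{thm}

For $y>0$ put $B_m(y)=\prod_{l=1}^m(1+y/l)$.

\begin{prop}\label{mixture}
Let $I$ be as in Theorem \ref{graded}. There is a probability measure on a finite set of sequences $d$, all with $d_1=1$ and $t\geq n$, whose expectation $\E$ satisfies
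\begin{equation}\label{rankmix}
r_{i+1}=\E\,r_{i+1}(d)\quad(i<n),\qquad\mbox{where }\ r_{i+1}(d)=\sum_{s=0}^i(-1)^{i-s}\pi_s(d),
\end{equation}
and
\begin{equation}\label{trap}
\frac1{B_N(y)}\leq\E\,\Phi_d(y)\leq\frac1{B_n(y)}\qquad\mbox{for all }y>0.
\end{equation}
\end{prop}

\begin{proof}
We may assume that the ground field $\kappa$ is infinite. Let $\delta$ be the degree of the generators $a_1,\dots,a_N$, and apply Theorem \ref{BS} to $R/I$. The coefficients sum to $\beta_0=1$, and every diagram that occurs has $d_1=\delta$ or $t=0$. Divide all the sequences by $\delta$, which does not change the numbers $\pi_s(d)$.

Let $f(z)=\sum(-1)^s\beta_{s,j}(R/I)z^j$. This is the Hilbert series of $R/I$ divided by that of $R$. We claim that
$$(1-z^\delta)^N\leq f(z)\leq(1-z^\delta)^n\qquad(0<z<1).$$
The upper bound holds because $I$ contains a regular sequence of $n$ forms of degree $\delta$. The lower bound holds because homogeneous lifts of a basis of $R/I$ generate $R$ as a module over $\kappa[a_1,\dots,a_N]$. Substituting $z=e^{-x/\delta}$ gives
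$$(1-e^{-x})^N\leq\E\sum_s(-1)^s\pi_s(d)e^{-d_sx}\leq(1-e^{-x})^n\qquad(x>0).$$

Now integrate against $ye^{-yx}\,dx$. By partial fractions,
$$\sum_s(-1)^s\pi_s(d)\frac y{y+d_s}=\Phi_d(y).$$
The outer terms are the special cases $d=(0,1,\dots,N)$ and $d=(0,1,\dots,n)$, so (\ref{trap}) follows. Letting $y\ra\infty$ in its upper bound shows that $t\geq n$ for every $d$ that occurs. Finally (\ref{rankmix}) holds because $R/I$ has rank zero.
\end{proof}

\subsection{Reduction to prime characteristic}

The proof of Theorem \ref{local}(2) uses exactness of $F$ only to map a Koszul complex into it. The existence of such a map survives any change of rings.

\begin{defn}
A comparison of type $(n,c)$ in degree $i$ over a Noetherian local ring $R$ of dimension $n$ consists of
\begin{enumerate}
\item a system of parameters $y=y_1,\dots,y_n$ and elements $f=f_1,\dots,f_c$ integral over the ideal $(y)$;
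\item a complex $F_i\ra\cdots\ra F_0=R$ of finite free modules such that the image of $F_1\ra F_0$ lies in $(y,f)$;
\item a chain map $\alpha$ from the part of the Koszul complex $K(y)$ in degrees at most $i$ to $F$, with $\alpha_0$ the identity.
\end{enumerate}
\end{defn}

\begin{prop}\label{redp}
Let $I$ and $i$ be as in Theorem \ref{local}(2). Over some local ring of prime characteristic there is a comparison in degree $i$ with $\rank F_i=\beta_i(R/I)$. Its type is $(n,c)$ if $R$ contains a field, and is $(n,c)$ or $(n-1,c+1)$ otherwise.
\end{prop}

\begin{proof}
Localize at a minimal prime of $I$ of height $n$, and make a flat extension of the same dimension with infinite residue field. The minimal resolution becomes a free resolution $F$ with the same ranks.

Set $\bar R=R$ if $R$ now contains a field. Otherwise set $\bar R=R/(p)$, where $p$ is the residue characteristic. Then $\bar n=\dim\bar R$ is $n$ or $n-1$. After a general invertible linear change of the $n+c$ generators, the first $\bar n$ of them generate a reduction of $I\bar R$. The Koszul complex on these elements maps to $F$, lifting the identity of $R$. Tensoring with $\bar R$ gives a comparison of type $(\bar n,n+c-\bar n)$ over $\bar R$.

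Suppose that $\bar R$ has characteristic zero. We use Hochster's theorem (\cite{BH}, Theorem 8.4.1). It says that if a finite system of polynomial equations over $\mathbb Z$ has a solution in a local ring containing a field, with designated unknowns forming a system of parameters, then it has such a solution in a local ring of prime characteristic. Once the ranks and the degrees of the equations of integral dependence are fixed, a comparison is a solution of such a system.
\end{proof}

\section{Syzygy bounds via comparison of Hilbert series}

In this section $I$ is as in Theorem \ref{graded} and $1\leq i<n$. An individual number $r_{i+1}(d)$ can be arbitrarily small. We shall see that it is large when the sum of the $1/d_l$ over $l>i$ is not too small compared with the sum over $l\leq i$. The inequalities (\ref{trap}) force this to happen often enough.

Define the increasing convex function
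$$\Gamma_i(v)=\frac1{(i-1)!}\int_0^ve^ss^{i-1}\,ds=\sum_{p\geq0}\binom{i+p-1}p\frac{v^{i+p}}{(i+p)!}\qquad(v\geq0).$$
Since $e^vv^i=\int_0^ve^ss^{i-1}(s+i)\,ds$ and $i!\leq e\sqrt i\,(i/e)^i$, we have
\begin{equation}\label{gamma}
\Gamma_i(v)\geq\frac{e^vv^i}{(i-1)!\,(v+i)},\qquad\Gamma_i(iu)\geq\frac{g(u)^i}{e\sqrt i\,(1+u)}.
\end{equation}
For a sequence $d$ with $t>i$ and for $y\geq0$, define the head and tail sums
$$A_y=\sum_{l=1}^i\frac1{d_l+y},\qquad T_y=\sum_{l=i+1}^t\frac1{d_l+y}.$$

\begin{lem}\label{pure}
For every $y\geq0$ one has $r_{i+1}(d)\geq\Phi_d(y)\,\Gamma_i(iT_y/A_y)$.
\end{lem}

\begin{proof}
Put $x_l=d_l+y$ for $0\leq l\leq t$, and $\psi(x)=\prod_{l>i}(1-x/x_l)^{-1}$. We have
$$\pi_s(d)=\frac{d_1\cdots d_t}{\prod_{l\neq s}|x_l-x_s|}\qquad\mbox{and}\qquad d_1\cdots d_t=\Phi_d(y)\,x_1\cdots x_t.$$
Therefore
$$r_{i+1}(d)=\Phi_d(y)\,x_1\cdots x_i\sum_{s=0}^i\frac{\psi(x_s)}{\prod_{l\leq i,\,l\neq s}(x_s-x_l)}.$$
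The sum is the divided difference of $\psi$ at $x_0,\dots,x_i$. This operation kills polynomials of degree less than $i$. It sends $x^{i+p}$ to the complete symmetric polynomial $h_p(x_0,\dots,x_i)$.

The power series of $\psi$ converges at these points. Its coefficients dominate those of $e^{T_yx}$, because the coefficients of $(1-v)^{-1}$ dominate those of $e^v$. Let $G=(x_1\cdots x_i)^{1/i}$. The inequality of arithmetic and geometric means, applied to the monomials of degree $p$, gives
$$h_p(x_0,\dots,x_i)\geq h_p(x_1,\dots,x_i)\geq\binom{i+p-1}pG^p.$$
Summing over $p$ yields $r_{i+1}(d)\geq\Phi_d(y)\Gamma_i(GT_y)$. Finally, $G$ is at least the harmonic mean $i/A_y$.
\end{proof}

\begin{thm}[First Comparison Theorem]\label{first}
If $i<\log n$, then $r_{i+1}\geq\Gamma_i(\log n-i)$.
\end{thm}

\begin{proof}
Put $S=A_0+T_0$. Comparing first order terms at $y=0$ in the upper bound of (\ref{trap}) gives
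$$\E S\geq1+\frac12+\dots+\frac1n\geq\log n.$$
Since $d_l\geq1$ for $l\geq1$, we have $A_0\leq i$, and so $iT_0/A_0\geq T_0\geq S-i$. By Lemma \ref{pure}, $r_{i+1}(d)\geq\Gamma_i(\max(S-i,0))$. The right side is a convex nondecreasing function of $S$, so Jensen's inequality finishes the proof.
\end{proof}

For larger $i$ we also use the lower bound in (\ref{trap}), after reweighting the measure.

\begin{thm}[Second Comparison Theorem]\label{second}
Let $0<y<y'$, and let $\sigma$ and $\tau>0$ satisfy
$$y\sigma\geq\log\bigl(4B_N(y)\bigr),\qquad(y'-y)\tau\leq\log B_n(y')-y\sigma-i\log(y'/y).$$
Then $\tau<\sigma$ and
$$r_{i+1}\geq2e^{-y\sigma}\,\Gamma_i\Bigl(\frac{i\tau}{\sigma-\tau}\Bigr).$$
\end{thm}

\begin{proof}
Write $\Phi=\E\,\Phi_d$, so that $\Phi(y)\geq4e^{-y\sigma}$ by (\ref{trap}). Define a new probability measure by $\E'X=\E(\Phi_d(y)X)/\Phi(y)$.

Since $\log(1+y/d_l)\geq y/(d_l+y)$, we have $e^{y(A_y+T_y)}\leq1/\Phi_d(y)$. Hence
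$$\E'e^{y(A_y+T_y)}\leq\frac1{\Phi(y)}\leq\frac14e^{y\sigma}.$$

Next consider the factors $(d_l+y)/(d_l+y')$ of $\Phi_d(y')/\Phi_d(y)$. Bound the first $i$ of them below by $y/y'$, and the others by $e^{-(y'-y)/(d_l+y)}$. Using (\ref{trap}) again we obtain
$$\E'e^{-(y'-y)T_y}\leq\Bigl(\frac{y'}y\Bigr)^i\frac{\Phi(y')}{\Phi(y)}\leq\Bigl(\frac{y'}y\Bigr)^i\frac{e^{y\sigma}}{4B_n(y')}\leq\frac14e^{-(y'-y)\tau}.$$

By Markov's inequality, the conditions $A_y+T_y\leq\sigma$ and $T_y\geq\tau$ hold together with probability at least $1/2$ for the new measure. When they hold, $0<A_y\leq\sigma-\tau$. Lemma \ref{pure} now gives
$$r_{i+1}\geq\Phi(y)\,\E'\Gamma_i(iT_y/A_y)\geq2e^{-y\sigma}\,\Gamma_i\Bigl(\frac{i\tau}{\sigma-\tau}\Bigr).\qedhere$$
\end{proof}

\subsection{Applications to ranks of syzygies}

It remains to choose the parameters. We use the estimates
\begin{equation}\label{est}
\log B_n(y)\geq y\log\frac n{1+y},\qquad\log B_N(y)\leq y+y\log\Bigl(1+\frac Ny\Bigr).
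\end{equation}
The first follows from $\log(1+y/l)\geq y/(l+y)$. The second follows by comparing the sum with $\int_0^N\log(1+y/s)\,ds$.

\begin{proof}[Proof of Theorem \ref{graded}]
(1) Combine Theorem \ref{first} with the first inequality of (\ref{gamma}).

(2) Put $\lambda=\log n$. Choose $U>0$ with $g(U)\geq2e(1+U)b$. If $i\leq\lambda/(1+U)$, then Theorem \ref{first} and (\ref{gamma}) give $r_{i+1}\geq\Gamma_i(iU)\geq b^i$.

Assume then that $\lambda/(1+U)<i\leq n^\gamma$. The error terms below are uniform for $i$ in this range as $n\ra\infty$. Take
$$y=i\lambda^{-3/2},\qquad y'=i\lambda,\qquad\sigma=\frac{\log4}y+1+\log\Bigl(1+\frac{n^a}y\Bigr),\qquad\tau=\log\frac n{1+y'}-1.$$
Since $1/y=O(\sqrt\lambda)$, we have
$$\sigma=a\lambda-\log i+o(\lambda),\qquad\tau=\lambda-\log i+o(\lambda),\qquad y\sigma=o(i).$$
Moreover $y\sigma+i\log(y'/y)=O(i\log\lambda)$, which is eventually less than $y'-y$. By (\ref{est}), the hypotheses of Theorem \ref{second} hold for large $n$.

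Fix $u<(1-\gamma)/(a-1)$ with $g(u)>b$. For large $n$ we have $\tau/(\sigma-\tau)\geq u$. Hence (\ref{gamma}) gives $r_{i+1}\geq e^{-o(i)}g(u)^i\geq b^i$.

(3) Let $L$ be a constant, sufficiently large in terms of $C$, and put $\Lambda=\log(n/i)$. Suppose first that $i\geq L$ and $\Lambda\geq L$. Take
$$y=i/L,\qquad y'=Li,\qquad\sigma=\Lambda+2\log L,\qquad\tau=\Lambda-2\log L.$$
As $y\geq1$, (\ref{est}) gives
$$\frac1y\log\bigl(4B_N(y)\bigr)\leq\Lambda+\log(8eCL)\leq\sigma.$$
It also gives $\log B_n(y')\geq y'(\Lambda-\log2L)$. So the second hypothesis of Theorem \ref{second} follows from
$$2\Bigl(L-\frac1L\Bigr)\log L\geq L\log2L+\frac{2\log L}L+2\log L,$$
which holds for large $L$.

We have $\sigma\leq2\Lambda$ and $\tau/(\sigma-\tau)\geq u$, where $u=\Lambda/(8\log L)\geq1$. For $u\geq1$, (\ref{gamma}) implies $\Gamma_i(iu)\geq e^{iu}/2$. Therefore
$$r_{i+1}\geq\exp\Bigl(i\Lambda\Bigl(\frac1{8\log L}-\frac2L\Bigr)\Bigr)\geq(n/i)^{i/L}.$$

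By part (1), there is $n_0$ depending only on $L$ such that $r_{i+1}\geq\sqrt n$ whenever $i<L$ and $n\geq n_0$. The choice $\varepsilon=\min(e^{-L},1/(2L),1/n_0)$ covers both cases.
\end{proof}

\section{Binomial bounds via nilpotence}

In this section $(R,m,\kappa)$ is any Noetherian local ring, and $I=(a_1,\dots,a_N)$ has height $n=N-c$. Let $K$ be the Koszul complex on the $a_l$. Then $\Lambda=K\otimes\kappa$ is an exterior algebra on $N$ generators with zero differential. The map $K\ra R/I$ induces a homomorphism of graded algebras
$$\theta:\Lambda\longrightarrow\Tor^R(R/I,\kappa).$$
For $c=0$, the injectivity of $\theta$ is a form of the Canonical Element Theorem. We extend it to all $c$. The use of big Cohen-Macaulay modules to control products of morphisms is in the spirit of \cite{AIN}.

\begin{thm}[Nilpotence Theorem]\label{nil}
The kernel $\mathfrak a$ of $\theta$ satisfies $\mathfrak a^{c+1}=0$.
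\end{thm}

\begin{proof}
Let $X$ be a resolution of $\kappa$ by a graded-commutative DG algebra with free terms, for example a Tate resolution. Then $\Lambda=H(K\otimes X)$ as algebras, and $\theta$ is induced by $K\otimes X\ra R/I\otimes X$.

For a complex $Y$, let $Y^{(l)}$ be the subcomplex which is zero in degrees below $l$, consists of the cycles in degree $l$, and equals $Y$ in degrees above $l$. The map $K/K^{(1)}\ra R/I$ is a quasi-isomorphism. Since $X$ has free terms, every element of $\mathfrak a$ is therefore represented by a cycle in $K^{(1)}\otimes X$. Products of cycles are cycles, so $K^{(l)}K^{(l')}\subseteq K^{(l+l')}$. Hence a product $\omega$ of $c+1$ elements of $\mathfrak a$ is represented by a cycle in $K^{(c+1)}\otimes X$.

By the theorems of Hochster and Andr\'e (\cite{BH}, Chapter 8, and \cite{An}), there is an $R$-module $B\neq mB$ on which every system of parameters is a regular sequence. Since $\dim R/I\leq\dim R-n$, the ideal $I$ contains $n$ elements of a system of parameters. Thus $H_s(K\otimes B)=0$ for $s>c$ (\cite{BH}, Theorem 1.6.16). In other words, $(K\otimes B)^{(c+1)}$ is exact.

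Choose $b\in B-mB$. The map $K\ra K\otimes B$ given by $v\mapsto v\otimes b$ carries $K^{(c+1)}$ into this exact complex. So $\omega$ maps to zero in $H(K\otimes B\otimes X)$, and hence in
$$H(K\otimes B\otimes\kappa)=\Lambda\otimes_\kappa B/mB.$$
Its image there is $\omega\otimes\bar b$ with $\bar b\neq0$. Therefore $\omega=0$.
\end{proof}

We now pass to initial monomials, a standard way of applying extremal set theory to exterior algebras (see \cite{SW}). We recall two cases of the Erd\H os matching conjecture.

\begin{thm}\label{matching}
Let $\mathcal F$ be a family of $i$-element subsets of a set with $N$ elements, with no $c+1$ pairwise disjoint members.
\begin{enumerate}
\item {\rm(Frankl \cite{Fr})} If $N\geq(2c+1)i-c$, then $|\mathcal F|\leq\binom Ni-\binom{N-c}i$.
\item {\rm(Erd\H os-Gallai \cite{EGa})} If $i=2$ and $N\geq2c+1$, then $|\mathcal F|$ is at most the larger of $\binom{2c+1}2$ and $\binom N2-\binom{N-c}2$.
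\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{local}(1)]
Order the monomials of $\Lambda$ lexicographically. Let $\mathcal F$ be the family of supports of the initial monomials of the nonzero elements of $\mathfrak a_i$, so that $|\mathcal F|=\dim\mathfrak a_i$. If some elements have initial monomials with pairwise disjoint supports, then the product of those monomials is the initial monomial of their product. By Theorem \ref{nil}, $\mathcal F$ has no $c+1$ pairwise disjoint members.

The inequality $(2c+1)i\leq n+2c$ is the hypothesis of Theorem \ref{matching}(1). If $i=2$ and $3c+3\leq2n$, then $N\geq2c+1$ and
$$\binom{2c+1}2\leq\binom c2+cn=\binom N2-\binom n2.$$
In either case $|\mathcal F|\leq\binom Ni-\binom ni$, and so
$$\beta_i(R/I)\geq\dim\Lambda_i/\mathfrak a_i=\binom Ni-|\mathcal F|\geq\binom ni.\qedhere$$
\end{proof}

\begin{cor}
If all products of two elements of $\Tor_1^R(R/I,\kappa)$ vanish, then $I$ needs at least $2n-1$ generators.
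\end{cor}

\begin{proof}
Here $\Lambda_2\subseteq\mathfrak a$, so $\Lambda_{2c+2}=0$ by Theorem \ref{nil}. Thus $n+c\leq2c+1$.
\end{proof}

\section{Exponential bounds via Frobenius}

Theorem \ref{nil} allows $\theta$ to vanish in degrees above $N/(c+1)$. To reach those degrees we replace the residue field by a truncated Koszul complex and count lengths. As in Roberts's proof of the New Intersection Theorem \cite{Ro}, iterating the Frobenius map makes the unwanted homology negligible. We write $\ell$ for length.

\begin{lem}\label{small}
Let $G$ be a finitely generated graded module over $A[Y_1,\dots,Y_n]$, where $A$ is an Artinian local ring. For $s\geq1$ one has
$$\ell\,H_s(Y_1^q,\dots,Y_n^q;G)=O(q^{n-1}).$$
\end{lem}

\begin{proof}
These lengths are subadditive along filtrations, so we may assume that $A$ is a field. Passing to an initial module cannot decrease them. A monomial module has a finite filtration whose factors are quotients of $A[Y]$ by sets of variables. For the empty set, $H_s$ vanishes. For a set of $j\geq1$ variables, $H_s$ has length $\binom jsq^{n-j}$.
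\end{proof}

\begin{thm}[Third Comparison Theorem]\label{third}
Let $1\leq i\leq n$. For any comparison of type $(n,c)$ in degree $i$ over a local ring $R$ of prime characteristic $p$, one has
$$\rank F_i\geq\binom niz^i(1-z)^c\qquad\mbox{for all }0<z<1.$$
\end{thm}

\begin{proof}
Put $I=(y,f)$, with $I^j=R$ for $j\leq0$. Let $q$ be a power of $p$, and put $K=K(y_1^q,\dots,y_n^q)$. Raising all matrix entries to the $q^{th}$ power gives a complex $F'$ with the same ranks as $F$, a chain map $\alpha':K_{\leq i}\ra F'$, and an augmentation $F'\ra R/I^{[q]}$. Define
$$K^j=\bigoplus_sI^{j-sq}K_s,\qquad C^j=K/K^j,\qquad a(j)=\ell\bigl(R/(I^{[q]}+I^j)\bigr).$$
Here $K^j$ is a subcomplex because $y_l^q\in I^q$. We estimate the length of $H_i(F'\otimes C^j)$ in two ways.

\smallskip
\emph{Lower bound.} The complex $R/I^{[q]}\otimes C^j$ has zero differential, and its term of degree $i$ has length $\binom nia(j-iq)$. Let $e_1,\dots,e_n$ be the standard basis of $K_1$. For a set $S$ of $i$ indices, the element
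$$\prod_{l\in S}(1\otimes e_l-e_l\otimes1)$$
is a cycle in $K_{\leq i}\otimes K$. Its image in $F'\otimes C^j$ is a cycle which the augmentation sends to $1\otimes\prod_{l\in S}e_l$. Thus $H_i(F'\otimes C^j)$ surjects onto $(R/I^{[q]}\otimes C^j)_i$, and
\begin{equation}\label{lower}
\ell\,H_i(F'\otimes C^j)\geq\binom nia(j-iq).
\end{equation}

\emph{Upper bound.} Filtering $F'$ by homological degree gives
$$\ell\,H_i(F'\otimes C^j)\leq\sum_{s=0}^i\rank F_{i-s}\cdot\ell\,H_s(C^j).$$
Since $(y)$ is a reduction of $I$, the ring $G=\bigoplus_{h\geq0}I^h/I^{h+1}$ is a finite module over $(R/I)[Y_1,\dots,Y_n]$, with $Y_l$ acting as the class of $y_l$ in $I/I^2$. The complex $C^j$ has a filtration with factors $K^h/K^{h+1}$ for $0\leq h<j$. These are distinct graded strands of $K(Y_1^q,\dots,Y_n^q;G)$. By Lemma \ref{small}, the terms with $s\geq1$ are $O(q^{n-1})$, uniformly in $j$.

For $s=0$ we have $H_0(C^j)=R/((y_1^q,\dots,y_n^q)+I^j)$. Filter this ring by the powers of the ideal $(f_1^q,\dots,f_c^q)$. The $l^{th}$ factor is generated by $\mu_l$ monomials, where $\sum_l\mu_lz^l=(1-z)^{-c}$. That factor is killed by $I^{[q]}+I^{j-lq}$, since the monomials lie in $I^{lq}$. So $\ell\,H_0(C^j)\leq\sum_l\mu_l\,a(j-lq)$. Together with (\ref{lower}) this yields
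$$\binom nia(j-iq)\leq\rank F_i\sum_{l\geq0}\mu_l\,a(j-lq)+O(q^{n-1}).$$

Take $j=hq$, multiply by $z^h$ and sum over $h\geq0$. The series $P_q=\sum_ha(hq)z^h$ converges because $a$ is bounded. We obtain
$$\binom niz^iP_q\leq\rank F_i\,(1-z)^{-c}P_q+O(q^{n-1}).$$
Since $I^{[q]}\subseteq I^q$, we have $P_q\geq z\,a(q)=z\,\ell(R/I^q)$, which grows like a positive multiple of $q^n$. Divide by $P_q$ and let $q\ra\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}(2)]
Apply Theorem \ref{third} to the comparison given by Proposition \ref{redp}. The supremum of $z^i(1-z)^c$ on $(0,1)$ is $i^ic^c/(i+c)^{i+c}$. For each $z$, the bound for type $(n,c)$ is at least the bound for type $(n-1,c+1)$, so the latter holds in all cases.
\end{proof}

\begin{cor}
Let $0<\eta<1/2$. There is $b>1$ such that, for all large $n$, every ideal of height $n$ with at most $(3/2-\eta)n$ generators in a Noetherian local ring has $\beta_{\lfloor n/2\rfloor}(R/I)\geq b^n$.
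\end{cor}

\begin{proof}
Take $i=\lfloor n/2\rfloor$ and $z=1/2$ in the preceding proof. This gives
$$\beta_i(R/I)\geq\binom{n-1}i2^{-i-c-1}\geq\frac{2^{\eta n}}{4n}.\qedhere$$
\end{proof}

\section{Final remarks on ranks of syzygies}

The order $n\log n$ for third syzygies in Theorem \ref{graded}(1) is the most that Proposition \ref{mixture} alone can give. To see this, let $\eta=1/\lceil\log n\rceil$ and consider the sequence
$$d=(0,\,1,\,1+\eta,\,2,\,3,\dots,n-1).$$
Both $\pi_1(d)$ and $\pi_2(d)$ have order $n\log n$. For large $n$ this sequence satisfies (\ref{trap}) with $N=\pi_1(d)$. Reaching the conjectured quadratic bound will therefore take more information about ideals than these bounds on their Hilbert series.

The exponent in Theorem \ref{nil} is sharp. Consider the sum of the ideals $(x_l^2,x_ly_l,y_l^2)$ for $1\leq l\leq c$, which has height $2c$ and $3c$ generators. Each summand is linearly presented, so the product in $\Lambda$ of any two of its generators lies in $\mathfrak a$. Hence $\mathfrak a^c\neq0$.

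Without a grading, Theorem \ref{local} loses its force when the number of generators reaches about $2n$. Theorem \ref{graded} passes this threshold by using the decomposition of Betti tables, for which we know no local substitute. In particular, we do not know whether $\beta_2(R/I)/n$ tends to infinity with $n$, uniformly over all ideals of height $n$ in regular local rings.

\begin{thebibliography}{BHW}

\bibitem[An]{An} Y. Andr\'e, \emph{La conjecture du facteur direct}, Publ. Math. IH\'ES \textbf{127} (2018), 71--93.

\bibitem[AIN]{AIN} L. Avramov, S. Iyengar and A. Neeman, \emph{Big Cohen-Macaulay modules, morphisms of perfect complexes, and intersection theorems in local algebra}, Doc. Math. \textbf{23} (2018).

\bibitem[BS]{BS} M. Boij and J. S\"oderberg, \emph{Betti numbers of graded modules and the multiplicity conjecture in the non-Cohen-Macaulay case}, Algebra Number Theory \textbf{6} (2012), 437--454.

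\bibitem[BG]{BG} A. Boocher and E. Grifo, \emph{Lower bounds on Betti numbers}, arXiv:2108.05871.

\bibitem[BHW]{BHW} A. Boocher, N. Huang and H. Wolf, \emph{Arithmetic in the Boij-S\"oderberg cone}, arXiv:2512.24320.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[BE]{BE} D. Buchsbaum and D. Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. \textbf{99} (1977), 447--485.

\bibitem[Ch]{Ch} S.-T. Chang, \emph{Betti numbers of modules of exponent two over regular local rings}, J. Algebra \textbf{193} (1997).

\bibitem[Du]{Du} D. Dugger, \emph{Betti numbers of almost complete intersections}, Illinois J. Math. \textbf{44} (2000), 531--541.

\bibitem[ES]{ES} D. Eisenbud and F.-O. Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22} (2009), 859--888.

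\bibitem[EGa]{EGa} P. Erd\H os and T. Gallai, \emph{On maximal paths and circuits of graphs}, Acta Math. Acad. Sci. Hungar. \textbf{10} (1959), 337--356.

\bibitem[Er]{Er} D. Erman, \emph{A special case of the Buchsbaum-Eisenbud-Horrocks rank conjecture}, Math. Res. Lett. \textbf{17} (2010), arXiv:0902.0316.

\bibitem[EG1]{EG1} E. G. Evans and P. Griffith, \emph{The syzygy problem}, Ann. of Math. \textbf{114} (1981), 323--333.

\bibitem[EG2]{EG2} E. G. Evans and P. Griffith, \emph{Binomial behavior of Betti numbers for modules of finite length}, Pacific J. Math. \textbf{133} (1988), 267--276.

\bibitem[Fr]{Fr} P. Frankl, \emph{Improved bounds for Erd\H os' matching conjecture}, J. Combin. Theory Ser. A \textbf{120} (2013), 1068--1072.

\bibitem[GS]{GS} P. Griffith and A. Seceleanu, \emph{Syzygy theorems via comparison of order ideals on a hypersurface}, J. Pure Appl. Algebra \textbf{216} (2012).

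\bibitem[Ha]{Ha} R. Hartshorne, \emph{Algebraic vector bundles on projective spaces: a problem list}, Topology \textbf{18} (1979), 117--128.

\bibitem[Ro]{Ro} P. Roberts, \emph{Le th\'eor\`eme d'intersection}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{304} (1987), 177--180.

\bibitem[Sa]{Sa} L. Santoni, \emph{Horrocks' question for monomially graded modules}, Pacific J. Math. \textbf{141} (1990).

\bibitem[SW]{SW} A. Scott and E. Wilmer, \emph{Combinatorics in the exterior algebra and the Bollob\'as Two Families Theorem}, J. London Math. Soc. \textbf{104} (2021).

\bibitem[VW]{VW} K. VandeBogert and M. Walker, \emph{The total rank conjecture in characteristic two}, Duke Math. J. \textbf{174} (2025).

\bibitem[W]{W} M. Walker, \emph{Total Betti numbers of modules of finite projective dimension}, Ann. of Math. \textbf{186} (2017), 641--646.

\end{thebibliography}

\end{document}
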